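\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\M}{\mathrm M}
\newcommand{\PCA}{\boldsymbol\Sigma^1_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Generation of measures by arbitrary good sets]
{Generation of measures by arbitrary good sets, and the
$\PCA$-completeness of representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $S=\{s_1<s_2<\dots\}$ of positive integers is good if $(s_n\beta)$
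has a limit distribution $\mu_{S,\beta}$ modulo $1$ for every $\beta$.
Lesigne, Quas, Rosenblatt and Wierdl proved that if $R$ is a sublacunary
good set and $\alpha$ is irrational, then every probability measure
absolutely continuous with respect to $\mu_{R,\alpha}$ equals
$\mu_{S,\alpha}$ for a good set $S\subset R$. We prove this for every
good set $R$, with no growth condition, and we show that absolute
continuity cannot be weakened.

We then turn to their main question: which measures $\nu$ are of the form
$\mu_{S,\alpha}$? For a given irrational $\alpha$, either all translates
of $\nu$ are of this form or almost none is. The first case occurs exactly
when the sets $\{m\alpha:|\hat\nu(m)|\ge\epsilon\}$ are scattered. For an
individual measure we prove that no criterion of this kind exists. The
measures which occur at a given irrational point form a $\PCA$-complete
set, and so do the measures which occur at some irrational point.
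\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results}

Our notation is that of Lesigne, Quas, Rosenblatt and Wierdl \cite{LQRW}.
The average of a function $f$ over a finite set $B$ is
\[
  \A_{b\in B}f(b)=\frac1{\#B}\sum_{b\in B}f(b),
\]
and $\A_{n\le N}$ is the average over $\{1,\dots,N\}$. The torus
$\T=\mathbb R/\Z$ carries the Lebesgue probability measure $\lambda$, and
$\|\beta\|$ is the distance from $\beta\in\T$ to $0$. We put
$\e(\beta)=e^{2\pi i\beta}$, $\nu(f)=\int f\,d\nu$ and
$\hat\nu(m)=\int\e(mx)\,d\nu(x)$. With this sign convention a
trigonometric polynomial $\rho$ equals $\sum_m\hat\rho(m)\e(-mx)$.

\subsection{Good sets, main question}

An infinite set $S\subset\N$ is identified with its increasing
enumeration $(s_n)$, and we write
$\phi_{S,N}(\beta)=\A_{n\le N}\e(s_n\beta)$.

\begin{defn}[Good set, spectrum, representation]
The set $S$ is \emph{good} if $\phi_S(\beta)=\lim_N\phi_{S,N}(\beta)$
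exists for all $\beta\in\T$. Its \emph{spectrum} is then
$\{\beta:\phi_S(\beta)\ne0\}$. The sequence $(s_n\alpha)$ has a limit
distribution $\mu_{S,\alpha}$, determined by
$\hat\mu_{S,\alpha}(m)=\phi_S(m\alpha)$. If $\mu_{S,\alpha}=\nu$, then $S$
\emph{represents} $\nu$ at $\alpha$, and $\nu$ is \emph{representable} at
$\alpha$.
\end{defn}

\begin{quest}[The main question of \cite{LQRW}]\label{q:main}
Which probability measures are representable at a given $\alpha$?
\end{quest}

The rational case is settled in \cite{LQRW}. For irrational $\alpha$ it is
proved there that representable measures are continuous, and that a
measure whose Fourier coefficients do not tend to $0$ is representable at
almost no $\alpha$. The main positive theorem of \cite{LQRW} concerns a
good set $R=(r_n)$ which is \emph{sublacunary}, meaning that
$n/\log r_n\to\infty$. It says that each probability measure
$\nu\ll\mu_{R,\alpha}$ is represented at $\alpha$ by a subset of $R$.
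Cuny and Parreau \cite{CP} constructed good sets with uncountable
spectrum, and used them to represent some singular measures at specially
chosen points.

\subsection{Main results}

Good sets can be as sparse as we like: the union over $k$ of intervals of
length $k$ is good, however far apart the intervals are placed. So
sublacunarity is a real restriction. Our first result removes it and adds
a converse. For $S\subset R$ we write $\M_R(S)=\lim_N\A_{n\le N}
\mathbf 1_S(r_n)$ for the relative mean of $S$.

\begin{thm}[Representation by subsets of an arbitrary good set]
\label{t:subset}
Let $R$ be any good set, let $\alpha$ be irrational, and let $\nu$ be a
Borel probability measure on $\T$.
\begin{enumerate}
\item[(a)] If $\nu\ll\mu_{R,\alpha}$, then a good set $S\subset R$
represents $\nu$ at $\alpha$. If $\rho=d\nu/d\mu_{R,\alpha}$ is bounded,
we can also have $\M_R(S)=1/\|\rho\|_{L^\infty(\mu_{R,\alpha})}$.
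\item[(b)] If $\nu\not\ll\mu_{R,\alpha}$, then there is a good set
$R'\subset R$ with $\mu_{R',\alpha}=\mu_{R,\alpha}$ such that no good
subset of $R'$ represents $\nu$ at $\alpha$.
\end{enumerate}
\end{thm}

Thus absolute continuity is exactly the condition on the pair
$(\nu,\mu)$ which guarantees that $\nu$ can be represented inside every
good set whose limit measure at $\alpha$ is $\mu$.

Now we drop the ambient set $R$ and consider Question \ref{q:main} itself.
A subset of $\T$ is \emph{scattered} if each of its nonempty subsets has
an isolated point. Subsets of countable compact sets are scattered. For
$\epsilon>0$ put
\[
  E_\epsilon(\nu,\alpha)=\{m\alpha:m\in\Z,\ |\hat\nu(m)|\ge\epsilon\}.
\]

\begin{thm}[Zero--one law for translates]\label{t:law}
Let $\alpha$ be irrational and let $\nu$ be a Borel probability measure
on $\T$.
\begin{enumerate}
\item[(a)] If $E_\epsilon(\nu,\alpha)$ is scattered for every
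$\epsilon>0$, then every translate $\nu*\delta_t$ is represented at
$\alpha$ by a good set with spectrum in $\Z\alpha$.
\item[(b)] Otherwise the set of $t$ for which $\nu*\delta_t$ is
representable at $\alpha$ is null and meager, and no good set with
countable spectrum represents $\nu$ at $\alpha$.
\end{enumerate}
\end{thm}

When $\hat\nu$ vanishes at infinity the sets $E_\epsilon(\nu,\alpha)$ are
finite and (a) applies. The point of the theorem is that it covers
measures with no Fourier decay, for which the answer depends on $\alpha$.
For instance, the Cantor measure is representable at uncountably many
points (Section \ref{s:example}).

Theorem \ref{t:law} answers Question \ref{q:main} for almost every
translate of every measure. One would like to have a criterion with no
exceptional translates. The next theorem shows, in a precise sense, that
there is none.

Recall that a subset of a Polish space is $\PCA$ if it is the projection
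of a coanalytic set. Such a set is \emph{$\PCA$-complete} if every $\PCA$
subset of $\{0,1\}^\N$ is its preimage under a continuous map. A
$\PCA$-complete set is neither analytic nor coanalytic, and its complement
is not $\PCA$; see \cite[\S37]{Ke}. Probability measures carry the weak
topology.

\begin{thm}[Representability is $\PCA$-complete]\label{t:complete}
Let $\alpha$ be irrational and let $P\subset\{0,1\}^\N$ be a $\PCA$ set.
There is a continuous map $x\mapsto\mu_x$ from $\{0,1\}^\N$ to the
continuous probability measures on $\T$ such that
\begin{enumerate}
\item[(a)] if $x\in P$, then $\mu_x$ is representable at $\alpha$;
\item[(b)] if $x\notin P$, then $\mu_x$ is not representable at any point.
\end{enumerate}
Consequently the set of measures representable at $\alpha$ and the set of
measures representable at some irrational point are both
$\PCA$-complete.
\end{thm}

The definition of representability has the form ``there is $S$ such that
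for all $\beta$ a Borel condition holds''. So both sets are $\PCA$, and
the last sentence follows from (a) and (b). The theorem says that this
logical form cannot be simplified. No Borel condition on $\hat\nu$
describes representability. Neither does a Borel condition preceded by
``for all closed sets, measures and sequences'', nor one preceded by
``there exist closed sets, measures and sequences''.

\subsection{Random selection, simultaneous representation}

Two ingredients are of independent interest. The first is the reason why
no growth condition is needed in Theorem \ref{t:subset}.

\begin{thm}[Random selection from any good set]\label{t:random}
Let $R=(r_n)$ be good, and let $X_1,X_2,\dots$ be independent
$\{0,1\}$-valued random variables. Then almost surely
\[
  \lim_N\max_{\beta\in\T}\bigl|\A_{n\le N}(X_n-\E X_n)\e(r_n\beta)\bigr|=0 .
\]
\end{thm}

It is also asked in \cite{LQRW} which families
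$(\mu_{S,\beta})_{\beta\in\T}$ come from a single good set. This amounts
to describing the functions $\phi_S$. We do so when the spectrum is
countable; we do not describe them for uncountable spectrum.

\begin{thm}[Good sets with countable spectrum]\label{t:countable}
Let $\phi:\T\to\mathbb C$ vanish outside a countable set. Then
$\phi=\phi_S$ for a good set $S$ if and only if $\phi(0)=1$, $\phi$ is
positive definite, and $\{\beta:|\phi(\beta)|\ge\epsilon\}$ is scattered
for every $\epsilon>0$.
\end{thm}

\subsection{Applications in ergodic theory}

Good sets are the sets along which the mean ergodic theorem holds in all
probability measure preserving systems. By Theorem \ref{t:random}, if we
keep each element of such a set independently with a fixed positive
probability, then almost surely the mean ergodic theorem still holds, with
the same limit. Theorem \ref{t:countable} determines the countably
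supported $\phi$ for which the limit can be
$\sum_\gamma\phi(\gamma)\Pi_\gamma f$ in all systems. Here $\Pi_\gamma$ is
the projection to the eigenspace of the eigenvalue $\e(\gamma)$.

\subsection{Summary of classical facts}

We refer to the following results by their letters.
\begin{enumerate}
\item[(W)] (Weyl \cite[Satz 21]{We}) If the integers $n_j$ are distinct,
then $(n_j\beta)$ is uniformly distributed for almost every $\beta$. In
particular $\phi_S=0$ almost everywhere.
\item[(B)] (Baire; see \cite[\S24]{Ke}) If $\phi$ is a pointwise limit of
a sequence of continuous functions on $\T$, then its restriction to any
nonempty closed set has a point of continuity.
\item[(M)] (McDiarmid \cite{McD}) If $Y$ is a function of $N$ independent
variables, and changing one variable changes $Y$ by at most $2/N$, then
$\Pr(|Y-\E Y|\ge t)\le2\exp(-Nt^2/2)$.
\item[(R)] (Riesz; see \cite[Chapter V, \S7]{Zy}) Let $(n_l)$ be a finite
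or infinite sequence of positive integers with $n_{l+1}\ge3n_l$. The
\emph{Riesz product} $\prod_l(1+\cos2\pi n_lx)$ is a continuous
probability measure. An integer is a signed sum
$\pm n_{l_1}\pm\dots\pm n_{l_r}$ of distinct terms in at most one way. The
Fourier coefficient of the product is $2^{-r}$ at such a sum, and $0$ at
all other integers.
\end{enumerate}

\section{Basic example for representation}

Let $\Delta\subset\T$ be finite and consider the weight
$w(n)=\sum_{\gamma\in\Delta}a(\gamma)\e(-n\gamma)$. Its averages
$f_N(\beta)=\A_{n\le N}w(n)\e(n\beta)$ tend to $a$ on $\Delta$ and to $0$
elsewhere. The convergence is not uniform, since $f_N$ has a bump around
each point of $\Delta$. We will let $\Delta$ grow with $N$, and for this
we need to know that the bumps do not add up.

\begin{lem}[Only one bump at a time]\label{l:bump}
Let $\eta>0$. For all large $N$ we have
\begin{align}
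  |f_N(\gamma)-a(\gamma)|&\le\eta &&(\gamma\in\Delta),\label{e:bump1}\\
  |f_N(\beta)|&\le\eta+\max\{|a(\gamma)|:\gamma\in\Delta,\
  \|\beta-\gamma\|\le\eta\}&&(\beta\in\T),\label{e:bump2}
\end{align}
where the maximum of the empty set is $0$.
\end{lem}

\begin{proof}
We may assume that distinct points of $\Delta$ are more than $2\eta$
apart. We have $f_N(\beta)=\sum_\gamma a(\gamma)D_N(\beta-\gamma)$, where
$D_N(x)=\A_{n\le N}\e(nx)$ satisfies $D_N(0)=1$ and
\begin{equation}\label{e:geom}
  |D_N(x)|\le\min\Bigl\{1,\frac1{2N\|x\|}\Bigr\}.
\end{equation}
At most one $\gamma$ is within $\eta$ of $\beta$, and the others
contribute at most $\sum_\gamma|a(\gamma)|/(2N\eta)$.
\end{proof}

\section{Proof of Theorem \ref{t:random}}

The random selection in \cite{LQRW} uses a union bound over a net of
values of $\beta$ whose size is polynomial in $r_N$. This is where
sublacunarity enters. We replace the growth condition by the following
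consequence of goodness.

\begin{lem}[Equidistributed measures do not correlate with a good set]
\label{l:corr}
Let $R$ be good, and let the probability measures $\tau_N$ converge weakly
to $\lambda$. Then $\A_{n\le N}|\hat\tau_N(r_n)|\to0$.
\end{lem}

\begin{proof}
Otherwise, by the Cauchy--Schwarz inequality, there are $c>0$ and an
infinite set $\mathcal N$ with $\A_{n\le N}|\hat\tau_N(r_n)|^2\ge2c$ for
$N\in\mathcal N$. Define trigonometric polynomials $P_N$ by
\[
  \hat P_N(m)=\max\Bigl\{0,1-\frac{|m|}{2r_N}\Bigr\}|\hat\tau_N(m)|^2 .
\]
We have $P_N\ge0$, because $P_N$ is a Fej\'er mean of the convolution of
$\tau_N$ with its reflection. Also $\hat P_N\ge0$, $\hat P_N(0)=1$, and
$\lambda(fP_N)\to\lambda(f)$ for every trigonometric polynomial $f$.
Writing $\phi_N=\phi_{R,N}$, we get
\[
  \lambda(\phi_NP_N)=\A_{n\le N}\hat P_N(r_n)\ge c\qquad(N\in\mathcal N).
\]

We define $M_1<N_1<M_2<N_2<\dots$ and $Q_l=P_{N_1}\cdots P_{N_l}$
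recursively, starting from $Q_0=1$. Only finitely many Fourier
coefficients of $Q_{l-1}$ are nonzero, so we can choose $M_l$ with
$|\lambda(\phi_{M_l}Q_{l-1})|<2^{-l}$. Then we choose $N_l\in\mathcal N$
so large that
\[
  |\lambda(fQ_l)-\lambda(fQ_{l-1})|<2^{-l}
  \quad\text{for }f\in\{1,\phi_{M_1},\dots,\phi_{M_l}\}.
\]
The positive measures $Q_k\lambda$ have mass at most $2$, so a subsequence
converges weakly to a finite measure $\sigma$.

For $k\ge l$ we have $|\lambda(\phi_{M_l}Q_k)|\le3\cdot2^{-l}$. We also
have $\hat Q_k\ge\hat P_{N_l}$, since all factors of $Q_k$ have
nonnegative coefficients and constant term $1$. Hence
\[
  |\sigma(\phi_{M_l})|\le3\cdot2^{-l}\quad\text{and}\quad
  \sigma(\phi_{N_l})\ge c\qquad\text{for all }l .
\]
But $R$ is good, so $\sigma(\phi_N)$ converges by the dominated
convergence theorem. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:random}]
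We first treat independent variables $\omega_n$ which are uniformly
distributed on the unit circle. Put
\[
  G_N(\beta)=\A_{n\le N}\omega_n\e(r_n\beta),\qquad
  Y_{N,j}=\max_{\beta\in[(j-1)/N,\,j/N]}\re G_N(\beta)\quad(1\le j\le N).
\]
The law of the random function $G_N$ is invariant under translation of
$\beta$. So $Y_{N,1},\dots,Y_{N,N}$ have the same expectation. By (M), a
union bound over $j$ and the Borel--Cantelli lemma,
\begin{equation}\label{e:maxmin}
  \max_jY_{N,j}-\min_jY_{N,j}\to0\quad\text{almost surely.}
\end{equation}
Fix $(\omega_n)$. Let $\beta_{N,j}$ be a point where the maximum $Y_{N,j}$
is attained, and put $\tau_N=\A_{j\le N}\delta_{\beta_{N,j}}$. Then
$\tau_N\to\lambda$ weakly, so Lemma \ref{l:corr} gives
\[
  \min_jY_{N,j}\le\re\tau_N(G_N)\le\A_{n\le N}|\hat\tau_N(r_n)|\to0 .
\]
By \eqref{e:maxmin}, $\limsup_N\max_\beta\re G_N(\beta)\le0$ almost
surely. The same holds for $-G_N$ and $\pm iG_N$. Therefore
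$\|G_N\|_\infty\to0$ almost surely, and $\E\|G_N\|_\infty\to0$.

For a sequence $(a_n)$ write
$[a_n]_N=\max_\beta|\A_{n\le N}a_n\e(r_n\beta)|$; this is a seminorm. Take
$(X_n)$, a copy $(X_n')$ of it, and $(\omega_n)$ to be independent. Let
$\epsilon_n$ be the sign of $\re\omega_n$, so that
$\E(\omega_n\mid\epsilon_n)=2\epsilon_n/\pi$. Symmetry and three
applications of Jensen's inequality give
\[
  \E[X_n-\E X_n]_N\le\E[X_n-X_n']_N=\E\bigl[\epsilon_n|X_n-X_n'|\bigr]_N
  \le\E[\epsilon_n]_N\le\frac\pi2\E\|G_N\|_\infty .
\]
In the middle inequality we averaged over the signs $\epsilon_n$ with
$X_n=X_n'$. So the left side tends to $0$. We finish by applying (M) and
the Borel--Cantelli lemma to $[X_n-\E X_n]_N$.
\end{proof}

\subsection{Notes to Theorem \ref{t:random}}
The proof was suggested by Pisier's work on Sidon sets \cite{Pi}, which
connects large suprema of random trigonometric polynomials with Riesz
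products. No result of that theory is needed here.

\section{Proof of Theorem \ref{t:subset}}

As in \cite{LQRW}, we represent by weights first, and pass to a set by
pasting and random selection. We need a version of pasting in which the
weights are not required to form a Cauchy sequence.

\begin{lem}[From a sequence of weights to a good set]\label{l:paste}
Let $R$ be good, let $1\le c_1\le c_2\le\dots$, and let
$w_k:\N\to[0,c_k]$. Put $f_{k,N}(\beta)=\A_{n\le N}w_k(n)\e(r_n\beta)$.
Suppose that there are integers $N_k$ and a function $\phi$ with
$\phi(0)=1$ such that
\begin{equation}\label{e:diag}
  \lim_k\sup_{N\ge N_k}|f_{k,N}(\beta)-\phi(\beta)|=0
  \quad\text{for every }\beta\in\T .
\end{equation}
Then $\phi=\phi_S$ for a good set
$S\subset\{r_n:w_k(n)>0\text{ for some }k\}$. If $c_k=c$ for all $k$, then
we can have $\M_R(S)=1/c$.
\end{lem}

\begin{proof}
Apply Theorem \ref{t:random} with expectations $w_k(n)/c_k$. We get
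$x_k:\N\to\{0,1\}$, vanishing where $w_k$ does, such that the sums
$\Sigma_k(N)=\sum_{n\le N}x_k(n)\e(r_n\beta)$ satisfy
\[
  \max_\beta\Bigl|\frac{c_k}N\Sigma_k(N)-f_{k,N}(\beta)\Bigr|\le\frac1k
  \qquad(N\ge T_k).
\]
We may assume that $T_k\ge N_k$ and $T_k\ge kc_kT_{k-1}$. Let $x=x_k$ on
$(T_k,T_{k+1}]$ and $x=0$ on $[1,T_1]$, and put $S=\{r_n:x(n)=1\}$.

Fix $\beta$. By \eqref{e:diag} there are $\eta_k\to0$ such that
$|\Sigma_k(N)-N\phi(\beta)/c_k|\le\eta_kN/c_k$ for $N\ge T_k$. Let $k\ge2$
and $T_k<N\le T_{k+1}$. The sum $\sum_{n\le N}x(n)\e(r_n\beta)$ differs
from $\Sigma_{k-1}(T_k)+\Sigma_k(N)-\Sigma_k(T_k)$ by at most $T_{k-1}$.
The number
\[
  V_N=\frac{T_k}{c_{k-1}}+\frac{N-T_k}{c_k}
\]
is at least as large as each of $T_k/c_{k-1}$, $N/c_k$ and $kT_{k-1}$.
Hence
\[
  \Bigl|\frac1{V_N}\sum_{n\le N}x(n)\e(r_n\beta)-\phi(\beta)\Bigr|
  \le\eta_{k-1}+2\eta_k+\frac1k .
\]
The case $\beta=0$ gives $\sum_{n\le N}x(n)\sim V_N\to\infty$. So $S$ is
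good and $\phi_S=\phi$. If all $c_k$ equal $c$, then $V_N=N/c$.
\end{proof}

If $R$ is good and $\boldsymbol\alpha\in\T^d$, then
$(r_n\boldsymbol\alpha)$ has a limit distribution on $\T^d$. Its Fourier
coefficient at $\mathbf m\in\Z^d$ is
$\phi_R(\mathbf m\cdot\boldsymbol\alpha)$. Theorem \ref{t:subset}(a) is the
case $d=1$, $V=\T$ of the next result.

\begin{prop}[Densities in several dimensions]\label{p:dens}
Let $R$ be good and let $\mu$ be the limit distribution of
$(r_n\boldsymbol\alpha)$. Let $\rho$ be a probability density with respect
to $\mu$ which vanishes outside an open set $V\subset\T^d$. Then there is
a good set $S\subset R$ such that $(s_n\boldsymbol\alpha)$ lies in $V$ and
has limit distribution $\rho\mu$. If $\rho$ is bounded, we can have
$\M_R(S)=1/\|\rho\|_{L^\infty(\mu)}$.
\end{prop}

\begin{proof}
Choose continuous functions $\rho_k$, vanishing outside $V$, with
$0\le\rho_k\le\|\rho\|_{L^\infty(\mu)}$ and $\mu(|\rho_k-\rho|)<2^{-k}$.
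Put $w_k(n)=\rho_k(r_n\boldsymbol\alpha)$. The limit
$g_k(\beta)=\lim_Nf_{k,N}(\beta)$ exists for all $\beta$, because $R$ is
good and $\rho_k$ is a uniform limit of trigonometric polynomials.

Since $\A_{n\le N}|w_k(n)-w_j(n)|\to\mu(|\rho_k-\rho_j|)$, there is
$N_k\ge k$ such that $\|f_{k,N}-f_{j,N}\|_\infty\le2^{1-j}$ whenever
$j\le k$ and $N\ge N_k$. So $(g_k)$ has a uniform limit $\phi$, and
$\|\phi-g_j\|_\infty\le2^{1-j}$. For $j\le k$ and $N\ge N_k$ we get
\[
  |f_{k,N}(\beta)-\phi(\beta)|\le2^{2-j}+|f_{j,N}(\beta)-g_j(\beta)| .
\]
Letting first $k$ and then $j$ tend to infinity gives \eqref{e:diag}.
Moreover
\[
  \phi(\mathbf m\cdot\boldsymbol\alpha)
  =\lim_k\int\e(\mathbf m\cdot x)\rho_k(x)\,d\mu(x)
  =\int\e(\mathbf m\cdot x)\rho(x)\,d\mu(x),
\]
and in particular $\phi(0)=1$. Now apply Lemma \ref{l:paste}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:subset}(b)]
Write $\mu=\mu_{R,\alpha}$ and take a compact set $X$ with
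$\mu(X)=0<\nu(X)$. The function $h(x)=\dist(x,X)$ is positive
$\mu$-almost everywhere. By (W) there is an irrational $\beta$ with
$\phi_R(m\alpha+l\beta)=0$ for all integers $m$ and $l\ne0$. Then
$(r_n\alpha,r_n\beta)$ has limit distribution $\mu\times\lambda$. Apply
Proposition \ref{p:dens} with
\[
  V=\{(x,y):\|y\|<h(x)\},\qquad\rho(x,y)=\frac{1}{2h(x)}\ \text{ on }V .
\]
The first marginal of $\rho\cdot(\mu\times\lambda)$ is $\mu$. So we get a
good set $R'\subset R$ with $\mu_{R',\alpha}=\mu$ and
$(r\alpha,r\beta)\in V$ for all $r\in R'$.

Suppose that a good set $S\subset R'$ represents $\nu$ at $\alpha$. The
limit distribution of $(s_n\alpha,s_n\beta)$ is carried by the closed set
$\{\|y\|\le h(x)\}$, and its first marginal is $\nu$. Hence it gives mass
$\nu(X)$ to $X\times\{0\}$, and $\mu_{S,\beta}$ has an atom at $0$. This is
impossible, because limit measures at irrational points are continuous
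\cite{LQRW}.
\end{proof}

\section{Countable spectrum and translates}

\subsection{Proof of Theorem \ref{t:countable}}\label{s:countable}

Suppose first that $\phi=\phi_S$. Clearly $\phi(0)=1$ and $\phi$ is
positive definite. Let $D\subset\{|\phi|\ge\epsilon\}$ be nonempty and
without isolated points. Every nonempty relatively open subset of
$\overline D$ is uncountable, so it contains a zero of $\phi$. It also
contains a point of $D$. This contradicts (B).

For the converse we use the classical fact that the complement of a
scattered set $E\subset\T$ is an $F_\sigma$ set. Here is the argument. Let
$U$ be the union of the open arcs $I$ with rational endpoints for which
$I\setminus E$ is $F_\sigma$. Then $U\setminus E$ is $F_\sigma$, so it is
enough to show that $E\subset U$. If this fails, some rational open arc $I$
meets $E\setminus U$ in exactly one point $x$. Then $I\setminus E$ is the
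union of the $F_\sigma$ sets $I\cap(U\setminus E)$ and
$I\setminus(U\cup\{x\})$. So $I\subset U$, a contradiction.

Now let $\phi$ satisfy the conditions of the theorem. Put
$E_j=\{|\phi|\ge1/j\}$ and write $\T\setminus E_j$ as the union of closed
sets $X_{j,1}\subset X_{j,2}\subset\dots$. Let $\Gamma$ be a countable
subgroup of $\T$ outside which $\phi$ vanishes. Being abelian, $\Gamma$ has
a F{\o}lner sequence, that is, finite sets $\Phi_k\subset\Gamma$ with
\[
  \kappa_k(\gamma):=\frac{\#(\Phi_k\cap(\Phi_k+\gamma))}{\#\Phi_k}\to1
  \qquad(\gamma\in\Gamma).
\]
Put $\Delta_k=\Phi_k-\Phi_k$ and consider the Bochner--Fej\'er weights
\[
  w_k(n)=\frac1{\#\Phi_k}\sum_{\gamma,\gamma'\in\Phi_k}
  \phi(\gamma-\gamma')\e\bigl(-n(\gamma-\gamma')\bigr)
  =\sum_{\gamma\in\Delta_k}\kappa_k(\gamma)\phi(\gamma)\e(-n\gamma).
\]
Each $w_k$ is bounded and has mean $1$, and $w_k\ge0$ because $\phi$ is
positive definite. Choose $\eta_k\in(0,1/k]$ smaller than the distance
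between $\Delta_k\cap E_j$ and $X_{j,k}$ for every $j\le k$. Choose $N_k$
so that Lemma \ref{l:bump} holds for $w_k$ and $\eta_k$ when $N\ge N_k$.

We verify \eqref{e:diag} with $R=\N$. If $\beta\in\Gamma$, then
$\beta\in\Delta_k$ for large $k$, and \eqref{e:bump1} applies. If
$\beta\notin\Gamma$, fix $j$. For large $k$ we have $\beta\in X_{j,k}$, so
no point of $\Delta_k\cap E_j$ is within $\eta_k$ of $\beta$. By
\eqref{e:bump2}, $|f_{k,N}(\beta)|\le1/k+1/j$ for $N\ge N_k$. As $j$ is
arbitrary, \eqref{e:diag} holds at $\beta$ too. Lemma \ref{l:paste} gives
the set $S$.\qed

\subsection{Proof of Theorem \ref{t:law}}

For (a), note that translating $\nu$ does not change $|\hat\nu|$, so we
may take $t=0$. Define $\phi(m\alpha)=\hat\nu(m)$, and $\phi=0$ outside
$\Z\alpha$. A positive definite function on a subgroup stays positive
definite when it is extended by zero. So Theorem \ref{t:countable} applies.

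The last assertion of (b) also follows from Theorem \ref{t:countable}. For
the first one, let $D\subset E_\epsilon(\nu,\alpha)$ be nonempty and
without isolated points. For each rational open arc $I$ which meets $D$,
choose distinct integers $m_j$ such that $m_j\alpha\in D\cap I$ and
$\hat\nu(m_j)$ converges. Let $O_I$ be the set of those $t$ for which
$\re\bigl(\hat\nu(m_j)\e(m_jt)\bigr)$ is larger than $\epsilon/2$ for some
$j$ and smaller than $-\epsilon/2$ for some other $j$. This set is open,
and it has full measure by (W). So the complement of $\bigcap_IO_I$ is
null and meager.

If $t\in\bigcap_IO_I$ and $S$ represents $\nu*\delta_t$ at $\alpha$, then
$\phi_S$ oscillates by at least $\epsilon$ on every nonempty relatively
open subset of $\overline D$. This contradicts (B).\qed

\section{A measure which singles out $\alpha$}

In this section and the next we fix an irrational $\alpha$ and put
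\[
  \Theta=\{\beta\in\T:b\beta\in\Z\alpha\text{ for some }b\in\N\}.
\]
In Theorem \ref{t:complete}(b) we have to exclude all points of $\T$. The
following measure takes care of those outside $\Theta$.

\begin{prop}[A measure representable only at points of $\Theta$]
\label{p:star}
There is a Riesz product $\nu^*$ such that $E_\epsilon(\nu^*,\alpha)$ is
scattered for every $\epsilon>0$, and $\nu^*$ is not representable at any
$\beta\notin\Theta$.
\end{prop}

\begin{proof}
We construct a sequence $(v_j)$ of positive integers with consecutive
ratios at least $3$ such that
\begin{equation}\label{e:star}
  v_j\alpha\to0,\qquad\text{and}\qquad
  X_\beta:=\overline{\{v_j\beta\}}\text{ has positive measure for all }
  \beta\notin\Theta .
\end{equation}
Its Riesz product $\nu^*$ will do. Indeed, by (R),
$E_\epsilon(\nu^*,\alpha)$ lies in a sum of finitely many copies of the
countable compact set $\{0\}\cup\{\pm v_j\alpha\}$, so it is scattered. If
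$\beta\notin\Theta$, then $X_\beta-X_\beta$ contains an arc by Steinhaus'
theorem, and the points $(v_j-v_{j'})\beta$, $j\ne j'$, are dense in this
arc. If $S$ represented $\nu^*$ at $\beta$, then $\phi_S$ would equal $1/4$
at these points, contrary to (W) and (B).

List as $U_1,U_2,\dots$ the finite unions of rational open arcs which have
measure less than $1/500$. Let $I_k=\{x:\|x\|\le1/(2k)\}$. Choose
trigonometric polynomials $p_k\ge\mathbf 1_{I_k}$ and
$p_l'\ge\mathbf 1_{U_l}$ with $\lambda(p_k)\le2/k$ and
$\lambda(p_l')\le1/250$. Choose nonempty finite sets
$\Theta_1\subset\Theta_2\subset\dots\subset\Theta$ such that $\Theta_k$
contains all solutions $\gamma$ of the equations $a\alpha+b\gamma=0$ with
$|a|\le\deg p_k$ and $0<|b|\le\max_{l\le k}\deg p_l'$. Put
\[
  W_j=\N\cap[4^j,5\cdot4^{j-1}),\qquad
  \Omega_{k,j}=\{n\in W_j:n\alpha\in I_k\}.
\]
For fixed $k$ we have $\#\Omega_{k,j}\sim4^{j-1}/k$. Suppose that $l\le k$
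and $\dist(\beta,\Theta_k)\ge2^{-j}$. Then $\|a\alpha+b\beta\|\ge2^{-j}$ for
all the above $a,b$. Expanding the polynomials and using \eqref{e:geom}, we
get
\[
  \#\{n\in\Omega_{k,j}:n\beta\in U_l\}
  \le\sum_{n\in W_j}p_k(n\alpha)p_l'(n\beta)
  \le\frac{4^{j-1}}{125k}+O_k(2^j).
\]
This is at most $\#\Omega_{k,j}/100$ as soon as $j$ exceeds some $j(k)$.

Choose $J=J_k>\max\{j(k),2J_{k-1}\}$ so large that $k\,64^J<100^J$ and that
distinct points of $\Theta_{k+1}$ are more than $4\cdot2^{-J}$ apart. For
$J<j\le2J$ pick $v_j\in\Omega_{k,j}$ uniformly and independently. Let
$l\le k$, and let $\tilde\beta$ be a multiple of $64^{-J}$ with
$\dist(\tilde\beta,\Theta_k)\ge2^{-J}$. The probability that
$v_j\tilde\beta\in U_l$ for all $j\in(J,2J]$ is at most $100^{-J}$. There
are at most $k\,64^J$ pairs $(l,\tilde\beta)$, so we can fix a choice of the
$v_j$ for which none of these events occurs. Doing this for all $k$ gives a
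sequence indexed by $\bigcup_k(J_k,2J_k]$. Its consecutive ratios exceed
$3$, and $v_j\alpha\to0$.

Suppose that $\lambda(X_\beta)=0$. Then the compact set $X_\beta$ lies in
some $U_l$. Let $k$ be large, put $J=J_k$, and let $\tilde\beta$ be a
multiple of $64^{-J}$ nearest to $\beta$. For $j\in(J,2J]$ we have
$\|v_j(\beta-\tilde\beta)\|\le4^{-J}$, and hence $v_j\tilde\beta\in U_l$. By
the choice of the $v_j$ this forces $\dist(\tilde\beta,\Theta_k)<2^{-J}$. So
$\|\beta-\gamma_k\|<2\cdot2^{-J_k}$ for some $\gamma_k\in\Theta_k$. The
separation of $\Theta_{k+1}$ now gives $\gamma_k=\gamma_{k+1}$ for all large
$k$. Thus $\beta=\gamma_k\in\Theta$, which proves \eqref{e:star}.
\end{proof}

Let $\phi^*(m\alpha)=\hat\nu^*(m)$, and $\phi^*=0$ outside $\Z\alpha$.
Section \ref{s:countable} provides bounded weights $w_i^*\ge0$ of mean $1$
and integers $N_i^*$ which satisfy \eqref{e:diag} with $R=\N$ and
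$\phi=\phi^*$. We keep them for the next section.

\section{Proof of Theorem \ref{t:complete}}

We divide $\N$ into scales $(L_{i-1},L_i]$. We also construct points of
$\T$ from sequences of digits, in such a way that varying the $i$th digit
causes cancellation for every integer of the $i$th scale. A closed set $K$
of digit sequences gives a Riesz product $\nu_K$. It will be representable
if there are infinitely many scales of which each point of $K$ uses only
finitely many. It will not be representable if $K$ has free digits at the
scales occupied by any given sequence $S$. Finally we code the set $P$ into
this alternative.

\subsection{The scales and the frequencies}

We define integers $1=L_0<L_1<\dots$ and $q_1,q_2,\dots$ recursively. Put
$Z=\prod_{i\ge1}\{0,\dots,q_i-1\}$. The \emph{support} of $z\in Z$ is
$\{i:z_i\ne0\}$. Let $z[i]$ be $z$ with all coordinates after the $i$th
replaced by $0$. The finite set $Z_i=\{z[i]:z\in Z\}$ depends only on
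$q_1,\dots,q_i$, and $Z_0=\{0\}$. Put $Z_*=\bigcup_iZ_i$.

During the recursion each $z\in Z_*$ receives a frequency $m_z\in\N$,
starting with $m_0=1$. The frequencies are chosen one at a time, each so
large that their list $n_1<n_2<\dots$ satisfies
\begin{equation}\label{e:lac}
  n_{l+1}>(l+2)(n_1+\dots+n_l).
\end{equation}
For $K\subset Z$ let $\nu_K$ be the Riesz product with frequencies $m_z$,
$z\in K\cap Z_*$. For finite $E\subset Z_*$ let
$\rho_E(x)=\prod_{z\in E}(1+\cos2\pi m_zx)$. Stage $i\ge1$ of the recursion
has three steps.

\smallskip\noindent\emph{Step 1: blocks.}
Put $M_i=i\sum_{z\in Z_{i-1}}m_z$. For an integer
$H_i>\max\{H_{i-1},N_i^*\}$, where $H_0=0$, and for $E\subset Z_{i-1}$, put
\[
  f_{i,E}(\beta)=\A_{n\le H_i}\rho_E(n\alpha)\e(n\beta),\qquad
  f_i^*(\beta)=\A_{n\le H_i}w_i^*(n)\e(n\beta).
\]
Note that $f_i^*\to\phi^*$ pointwise. We take $H_i$ so large that for every
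$E\subset Z_{i-1}$ there is a nonempty set $B_{i,E}\subset[1,H_i]$ and the
following hold:
\begin{align}
  |f_{i,E}(m\alpha)-\hat\rho_E(m)|&\le1/i&&(|m|\le M_i),\label{e:b1}\\
  |f_{i,E}(\beta)|&\le1/i+\max\{\hat\rho_E(m):\|\beta-m\alpha\|\le1/i\}
  &&(\beta\in\T),\label{e:b2}\\
  \Bigl|\A_{b\in B_{i,E}}\e(b\beta)-\frac{f_{i,E}(\beta)+f_i^*(\beta)}2
  \Bigr|&\le1/i&&(\beta\in\T).\label{e:b3}
\end{align}
The first two come from Lemma \ref{l:bump} with
$\Delta=\{m\alpha:|m|\le M_i\}$. For the third, apply Theorem
\ref{t:random} with $R=\N$ and with expectations proportional to the
bounded weight $(\rho_E(n\alpha)+w_i^*(n))/2$, whose mean is $1$.

\smallskip\noindent\emph{Step 2: shifts.}
Choose a set $C_i$ of $iH_i$ integers which are larger than $L_{i-1}$, are
at least $H_i$ apart, and satisfy
\begin{equation}\label{e:shift}
  \|c\alpha\|\le\frac1{iM_i}\qquad(c\in C_i).
\end{equation}
Put $L_i=4i^2(\max C_i+H_i)$. In particular $L_i\ge4L_{i-1}$.

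\smallskip\noindent\emph{Step 3: digits.}
Put $d_i=1/(iL_i)$ and $q_i=\lceil i^2L_i/L_{i-1}\rceil$, so that
\begin{equation}\label{e:qd}
  i/L_{i-1}\le q_id_i\le2i/L_{i-1}.
\end{equation}
For $z\in Z_i\setminus Z_{i-1}$ put $m_z=m_{z[i-1]}+i!\,u_z$, where
$u_z\in\N$ satisfies $\|u_z\alpha-z_id_i/i!\|\le d_i/i!$. There are
arbitrarily large such $u_z$, so we can keep \eqref{e:lac}. This ends stage
$i$.

\smallskip
Let $\alpha'\in\Theta$ be irrational. Then $b\alpha'=a\alpha$ for some
integers $b\ge1$ and $a\ne0$. Put $\theta=a/b$. For $i\ge b$ we have
$i!\,\alpha'=(i!\,a/b)\alpha$, so for every $z\in Z$
\[
  (m_{z[i]}-m_{z[i-1]})\alpha'=\theta(z_i+\xi)d_i\pmod1
  \quad\text{for some }\xi\in[-1,1].
\]
By \eqref{e:qd} the limit $\psi_{\alpha'}(z)=\lim_im_{z[i]}\alpha'$ exists
uniformly in $z$. So $\psi_{\alpha'}:Z\to\T$ is continuous, and
$\psi_{\alpha'}(z)=m_z\alpha'$ for $z\in Z_*$. For $i\ge b$ we have
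\begin{align}
  \psi_{\alpha'}(z)&=m_{z[i]}\alpha'+O(i/L_i),\label{e:tail}\\
  \psi_{\alpha'}(z)&=m_{z[i-1]}\alpha'+\theta\sum_{j\ge i}z_jd_j+O(d_i),
  \label{e:digit}
\end{align}
with constants depending only on $\theta$.

\subsection{Measures which can be represented at $\alpha$}

\begin{prop}[Unused scales give a representation]\label{p:yes}
Let $K\subset Z$ be nonempty and closed, with $z[i]\in K$ for all $z\in K$
and $i\ge0$. Suppose that there are $i_1<i_2<\dots$ such that each $z\in K$
has $z_{i_k}=0$ for all large $k$. Then $(\nu_K+\nu^*)/2$ is representable
at $\alpha$.
\end{prop}

\begin{proof}
Put $E_k=K\cap Z_{i_k-1}$, $f_k=f_{i_k,E_k}$, $B_k=B_{i_k,E_k}$ and
$\psi=\psi_\alpha$. Let $G$ be the group generated by $\psi(K)$. It contains
$\alpha=\psi(0)$.

\smallskip\noindent\emph{Claim 1. If $\beta\notin G$, then
$f_k(\beta)\to0$.}

Otherwise \eqref{e:b2} gives $\eta>0$ such that $\beta$ is a limit of points
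$m\alpha$, each with $\hat\rho_{E_k}(m)\ge\eta$ for some $k$. By (R), these
points are signed sums of at most $\log_2(1/\eta)$ elements of the compact
set $\psi(K)$. All such sums form a compact subset of $G$. So $\beta\in G$, a
contradiction.

\smallskip\noindent\emph{Claim 2. If $\beta\in G$, then $f_k(\beta)$
converges and $\max_{c\in C_{i_k}}\|c\beta\|\to0$. For $\beta=m\alpha$ the
limit of $f_k(\beta)$ is $\hat\nu_K(m)$.}

Write $\beta=m\alpha+\sum_{j=1}^rb_j\psi(z^j)$, where $r\ge0$, the $b_j$ are
nonzero integers, and the $z^j\in K$ are distinct and have infinite support.
Put
\[
  p_k=m+\sum_{j=1}^rb_jm_{z^j[i_k]} .
\]
Let $k$ be large. Then $z^j_{i_k}=0$, so $z^j[i_k]\in E_k$ for all $j$, and
therefore $|p_k|\le M_{i_k}$. By \eqref{e:tail} we have
$\|n(\beta-p_k\alpha)\|=O(1/i_k)$ for $1\le n\le L_{i_k}/i_k^2$. This range
contains $[1,H_{i_k}]$ and $C_{i_k}$. So \eqref{e:shift} gives
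$\|c\beta\|=O(1/i_k)$ for $c\in C_{i_k}$. Since $\rho_{E_k}\ge0$ and
$f_k(0)\le2$, we also get from \eqref{e:b1} that
\[
  f_k(\beta)=f_k(p_k\alpha)+O(1/i_k)=\hat\rho_{E_k}(p_k)+O(1/i_k).
\]

It remains to evaluate $\hat\rho_{E_k}(p_k)$. Put $T=1+\sum_j|b_j|$. By
\eqref{e:lac}, any finite expansion $m=\sum_lt_ln_l$ with integers
$|t_l|\le T$ has $t_l=0$ for all $l>T+|m|$. For large $k$ the frequencies
$m_{z^j[i_k]}$ are distinct, and their positions in the list $(n_l)$ exceed
$T+|m|$, because the supports are infinite. Now a representation of $p_k$ as
a signed sum of distinct frequencies gives an expansion of $m$ of the above
kind when we subtract $\sum_jb_jm_{z^j[i_k]}$. So for large $k$ the integer
$p_k$ is a signed sum of distinct frequencies of $E_k$ exactly when all $b_j$
are $\pm1$ and $m$ is a signed sum of distinct frequencies of $K$. In that
case $p_k$ has $r$ more terms than $m$. By (R), for all large $k$,
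\[
  \hat\rho_{E_k}(p_k)=
  \begin{cases}
    2^{-r}\hat\nu_K(m)&\text{if }|b_j|=1\text{ for all }j,\\
    0&\text{otherwise.}
  \end{cases}
\]
This proves Claim 2.

\smallskip
We use the blocks of one stage with the shifts of the next:
\[
  S=\bigcup_{k\ge1}\ \bigcup_{c\in C_{i_{k+1}}}(c+B_k).
\]
By Step 2 the pieces $c+B_k$ lie in disjoint intervals, and $k$ does not
decrease from left to right. By \eqref{e:b3} the average of $\e(s\beta)$ over
$c+B_k$ is
\[
  \e(c\beta)\,\frac{f_k(\beta)+f_{i_k}^*(\beta)}2+O(1/i_k).
\]
Recall that $f_i^*\to\phi^*$, and that $\phi^*$ vanishes outside $G$. By the
two claims, the displayed expression has a limit $\phi(\beta)$ as
$k\to\infty$, uniformly in $c\in C_{i_{k+1}}$, and
$\phi(m\alpha)=(\hat\nu_K(m)+\hat\nu^*(m))/2$.

So the averages over initial segments of $S$ made of whole pieces tend to
$\phi(\beta)$. For $k\ge2$ the piece $c+B_k$ has at most $H_{i_k}$ elements,
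and it is preceded by at least $\#C_{i_k}=i_kH_{i_k}$ elements of $S$. An
incomplete last piece is therefore negligible, and $\phi_S=\phi$.
\end{proof}

\subsection{Measures which cannot be represented anywhere}

\begin{defn}[Catching a sequence]
A set $K\subset Z$ \emph{catches} the infinite set $S\subset\N$ if there are
integers $N_l\to\infty$ and finite sets $F_l\subset\N$ with
$\min F_l\to\infty$ such that
\begin{itemize}
\item $K$ contains every $z\in Z$ whose support lies in $\bigcup_lF_l$;
\item at least $\frac9{10}N_l$ of the numbers $s_1,\dots,s_{N_l}$ lie in
$\bigcup_{i\in F_l}(L_{i-1},L_i]$.
\end{itemize}
\end{defn}

\begin{prop}[Free digits prevent a representation]\label{p:no}
If $K$ catches every infinite subset of $\N$, then $(\nu_K+\nu^*)/2$ is not
representable at any point.
\end{prop}

\begin{proof}
Suppose that it is representable at $\alpha'$. The measure is continuous, so
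$\alpha'$ is irrational. By Theorem \ref{t:subset}(a), both $\nu^*$ and
$\nu_K$ are representable at $\alpha'$. Here we do need that theorem without
a growth condition. Proposition \ref{p:star} gives $\alpha'\in\Theta$, so
$\psi=\psi_{\alpha'}$ is defined.

Let $S$ represent $\nu_K$ at $\alpha'$, and take $F_l$ and $N_l$ from the
definition of catching. Let $K'\subset K$ be the compact set of all $z$ with
support in $\bigcup_lF_l$. Consider its relatively open subsets
\begin{align*}
  O_n^+&=\{z\in K':\re\phi_{S,N}(\psi(z))>1/3\text{ for some }N\ge n\},\\
  O_n^-&=\{z\in K':\re\phi_{S,N}(\psi(z))<1/4\text{ for some }N\ge n\}.
\end{align*}
It is enough to show that they are all dense in $K'$. The Baire category
theorem then gives a point $z$ for which $\phi_{S,N}(\psi(z))$ diverges,
although $S$ is good.

The set $K'\cap Z_*$ is dense in $K'$, and on it we have
$\phi_S(\psi(z))=\hat\nu_K(m_z)=1/2$. So $O_n^+$ is dense.

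Now fix $z^0\in K'\cap Z_*$ and let $l$ be large. Let $z$ be the random point
of $K'$ which agrees with $z^0$ outside $F_l$, and whose coordinates in $F_l$
are independent and uniformly distributed. Let $i\in F_l$ and
$s\in(L_{i-1},L_i]$, so that $sd_i\le1/i$. By \eqref{e:digit},
\[
  \e(s\psi(z))=\zeta\,\e(s\theta d_iz_i)+O(1/i),
\]
where $|\zeta|=1$ and $\zeta$ does not depend on $z_i$. As $i$ is large,
$\|s\theta d_i\|=s|\theta|d_i$. We average over $z_i$ and use \eqref{e:geom}
and \eqref{e:qd} to get
\[
  |\E\,\e(s\psi(z))|\le\frac1{2q_is|\theta|d_i}+O(1/i)=O(1/i).
\]
Hence $|\E\,\phi_{S,N_l}(\psi(z))|\le\frac1{10}+O(1/\min F_l)<\frac14$. So
some value of $z$ lies in $O_n^-$. This value tends to $z^0$ as $l\to\infty$,
and thus $O_n^-$ is dense.
\end{proof}

\subsection{Coding the set $P$}

Since $P$ is $\PCA$, there is a closed set
$\mathcal C\subset\{0,1\}^\N\times\{0,1\}^\N\times\N^\N$ such that
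\begin{equation}\label{e:normal}
  x\notin P\iff\text{for every $y$ there is $u$ with }(x,y,u)\in\mathcal C .
\end{equation}
Write $x|l$ for the word formed by the first $l$ terms of $x$. Let
$\mathcal T$ be the set of all triples $(x|l,y|l,u|l)$ with
$(x,y,u)\in\mathcal C$ and $l\ge0$. List the finite binary words, without
repetition, as $t_1,t_2,\dots$.

Fix $x$. We call an index $i$ \emph{$(g_1,\dots,g_l)$-allowed} if $t_i$ has
length at least $l$ and $(x|l,t_i|l,u)\in\mathcal T$ for some word $u$ with
$u_j\le g_j$ for all $j\le l$. We call a finite set $F\subset\N$
\emph{admissible} if there are positive integers $g_1<\dots<g_p$, the
\emph{markers}, such that $F\subset[g_1,\infty)$ and, with $g_{p+1}=\infty$,
the following holds for each $l\le p$:
\begin{quote}
the set $F\cap[g_l,g_{l+1})$ has at most $20L_{g_l}$ elements, and all of
them are $(g_1,\dots,g_l)$-allowed.
\end{quote}
The empty set is admissible, and so are subsets of admissible sets. Define
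\[
  K_x=\{z\in Z:\text{every finite subset of the support of $z$ is
  admissible}\},\qquad\mu_x=\frac{\nu_{K_x}+\nu^*}2 .
\]
The set $K_x$ is closed, contains $0$, and is stable under $z\mapsto z[i]$.
The measure $\mu_x$ is continuous by (R).

Markers larger than $\max F$ can be dropped, so the admissibility of a
nonempty $F$ depends only on $x|\max F$. By (R), each $\hat\mu_x(m)$ then
depends on finitely many coordinates of $x$. Hence $x\mapsto\mu_x$ is
continuous.

\begin{proof}[Proof of Theorem \ref{t:complete}(a)]
Let $x\in P$. By \eqref{e:normal} there is $y$ such that
$(x,y,u)\notin\mathcal C$ for all $u$. Let $I$ be the infinite set of those
$i$ for which $t_i$ is an initial word of $y$. By Proposition \ref{p:yes} it
is enough to show that the support of each $z\in K_x$ meets $I$ in a finite
set.

Suppose that this intersection $D$ is infinite. For each $n\ge\min D$ let
$G_n$ be a set of markers for $D\cap[1,n]$. Along a subsequence the
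indicators of $G_n$ converge pointwise to the indicator of a set $G$. This
set is nonempty, since $\min G_n\le\min D$. If it had a largest element $g$,
then $D\cap[g,n]$ would have at most $20L_g$ elements for every $n$, which is
false. So $G=\{g_1<g_2<\dots\}$ is infinite.

Every $i\in D\cap[g_l,g_{l+1})$ is $(g_1,\dots,g_l)$-allowed, and such $i$
exist for infinitely many $l$. For them $t_i|l=y|l$. So the finitely
branching tree of the words $u$, of any length $l$, with $u_j\le g_j$ and
$(x|l,y|l,u)\in\mathcal T$ is infinite. By K\"onig's lemma it has an infinite
branch $u$. Since $\mathcal C$ is closed, $(x,y,u)\in\mathcal C$. This
contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complete}(b)]
Let $x\notin P$. By Proposition \ref{p:no} it is enough to show that $K_x$
catches a given infinite set $S$.

Let $\iota(s)$ be the least $i\ge1$ with $s\le L_i$. For $g\in\N$ define a
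probability measure on $\N$ by $\pi_g=\A_{n\le20L_g}\delta_{\iota(s_n)}$. Its
support has at most $20L_g$ points. Since the $s_n$ are distinct, we have
$\pi_g([1,g])\le1/20$. Push $\pi_g$ forward to $\{0,1\}^\N$ by the map which
sends $i$ to the word $t_i$ followed by zeros. As $g$ runs through a suitable
infinite set $\mathcal G$, these images converge weakly to a probability
measure $\pi$.

Let $Y(h_1,\dots,h_l)$ be the set of those $y$ for which
$(x,y,u)\in\mathcal C$ for some $u$ with $u_j\le h_j$ for all $j\le l$. For
$l=0$ this is the whole space, by \eqref{e:normal}. As $h_l\to\infty$, the set
$Y(h_1,\dots,h_l)$ increases to $Y(h_1,\dots,h_{l-1})$. Outer measure is
continuous along increasing unions. So we can choose $h_1,h_2,\dots$ such that
every $Y(h_1,\dots,h_l)$ has outer $\pi$-measure larger than $19/20$. This set
is contained in the clopen set
\[
  Y_l=\{y:(x|l,y|l,u)\in\mathcal T\text{ for some word $u$ with }
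  u_j\le h_j\text{ for all }j\le l\}.
\]
Hence $\pi(Y_l)>19/20$. Only finitely many words $t_i$ are shorter than $l$.
So for fixed $l$ and all large $g\in\mathcal G$, the set
\[
  F(l,g)=\{i>g:\pi_g(\{i\})>0\text{ and $i$ is $(h_1,\dots,h_l)$-allowed}\}
\]
has $\pi_g$-measure larger than $9/10$.

Choose such values $g_l$ recursively, with $g_l\ge h_l$ and
$g_l>\max F(l-1,g_{l-1})$. Put $F_l=F(l,g_l)$ and $N_l=20L_{g_l}$. Each union
$F_1\cup\dots\cup F_p$ is admissible, with markers $g_1,\dots,g_p$. So $K_x$
contains every $z$ with support in $\bigcup_lF_l$, and $K_x$ catches $S$.
\end{proof}

\subsection{Notes to Theorem \ref{t:complete}}
The closest earlier result is the theorem of Becker, Kahane and Louveau
\cite{BKL} that the compact $N_0$-sets form a $\PCA$-complete class. The idea
of coding a $\PCA$ condition by the choice of an infinite set of scales comes
from that line of work. Closed hereditary families of a similar kind appear in
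Greb\'ik and Vidny\'anszky \cite{GV}. Cuny and Parreau \cite{CP} also build
good sets from blocks, translated by integers which act almost trivially on the
spectrum. The use of (W) and (B) as an obstruction is taken from \cite{LQRW}.
Property \eqref{e:star} is a lacunary relative of a theorem of Fayad and
Thouvenot \cite{FT}, in which $(v_j\beta)$ is dense for all
$\beta\notin\Theta$. Our random choice with a union bound over a grid is in the
spirit of Katznelson \cite{Ka}.

\section{Example: the Cantor measure}\label{s:example}

Let $\nu$ be the uniform measure on the triadic Cantor set. By \cite{LQRW} it
is representable at almost no point. We show that $\nu$ and all of its
translates are representable at each of the uncountably many irrational numbers
\[
  \alpha=\sum_k3^{-a_k},\qquad\text{where }a_1<a_2<\dots\text{ are positive
  integers with }a_{k+1}-a_k\to\infty .
\]

We have $|\hat\nu(m)|=\prod_{j\ge1}|\cos(2\pi m3^{-j})|$. Write
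$2m=\sum_{i\ge0}b_i3^i$ with $b_i\in\{-1,0,1\}$. If $b_{j-1}\ne0$, then
$\|2m3^{-j}\|>1/6$, and the $j$th factor is less than $\sqrt3/2$. So if
$|\hat\nu(m)|\ge\epsilon$, then $2m$ is a signed sum of at most $r$ powers of
$3$, where $r$ depends only on $\epsilon$.

Every limit point of the sequence $(3^j\alpha)$ is $0$ or a negative power of
$3$. So the closure $X$ of $\{0\}\cup\{\pm3^j\alpha:j\ge0\}$ is countable. The
set $E_\epsilon(\nu,\alpha)$ lies in the countable compact set of those $\beta$
for which $2\beta$ is a sum of $r$ elements of $X$. It is therefore scattered,
and Theorem \ref{t:law}(a) applies.

\begin{thebibliography}{LQRW22}

\bibitem[BKL93]{BKL} H. Becker, S. Kahane and A. Louveau, \emph{Some complete
$\Sigma^1_2$ sets in harmonic analysis}, Trans. Amer. Math. Soc. \textbf{339}
(1993), 323--336.

\bibitem[CP25]{CP} C. Cuny and F. Parreau, \emph{Good sequences with
uncountable spectrum and singular asymptotic distribution}, Ann. Inst. Fourier
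\textbf{75} (2025), 967--977.

\bibitem[FT13]{FT} B. Fayad and J.-P. Thouvenot, \emph{On the convergence to
$0$ of $m_n\xi$ mod $1$}, arXiv:1312.2510.

\bibitem[GV23]{GV} J. Greb\'ik and Z. Vidny\'anszky, \emph{Tall $F_\sigma$
subideals of tall analytic ideals}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem[Kat73]{Ka} Y. Katznelson, \emph{Sequences of integers dense in the
Bohr group}, Proc. Roy. Inst. Tech., Stockholm, 1973.

\bibitem[Kec95]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[LQRW22]{LQRW} E. Lesigne, A. Quas, J. Rosenblatt and M. Wierdl,
\emph{Generation of measures on the torus with good sequences of integers},
arXiv:2210.02233.

\bibitem[McD89]{McD} C. McDiarmid, \emph{On the method of bounded differences},
Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem[Pis83]{Pi} G. Pisier, \emph{Arithmetic characterizations of Sidon
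sets}, Bull. Amer. Math. Soc. \textbf{8} (1983), 87--89.

\bibitem[Wey16]{We} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.
Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\bibitem[Zyg59]{Zy} A. Zygmund, \emph{Trigonometric Series}, vol.~I, second
edition, Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
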